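\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\va}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\tf}{T_{\varphi}}
\newcommand{\tfs}{T_{\varphi,\mathcal{S}}}
\newcommand{\WM}{\mathrm{WM}}

\begin{document}

\title{A criterion for lifting multipliers by Rokhlin cocycles}
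\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an extension $\tfs$ given by a Rokhlin cocycle is a multiplier of the systems disjoint from a weakly mixing automorphism $R$. For an ergodic cocycle this happens if and only if $T$ is such a multiplier and $\cs$ has the same property with respect to the Mackey action on the ergodic components of $\tf\times R$. Versions of the criterion hold for all cocycles and all ergodic $R$. We deduce the optimal hypothesis on the cocycle in the lifting theorem of Austin and Lema\'nczyk and, for integer-valued cocycles, the optimal hypothesis on the action.
\end{abstract}

\section*{Introduction}

This paper is about the behaviour of disjointness under extensions of measure-preserving automorphisms. Let $T$ be an ergodic automorphism of a standard probability space $(X,\mu)$. Let $\va:X\to G$ be a measurable map (a \emph{cocycle}) into a locally compact second countable (l.c.s.c.) group, and let $\cs=(S_g)_{g\in G}$ be a measurable, measure-preserving action of $G$ on $(Y,\nu)$. These data define two skew products,
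\[
\tf(x,g)=(Tx,\va(x)g),\qquad \tfs(x,y)=(Tx,S_{\va(x)}y).
\]
The first preserves $\mu\ot\la_G$, where $\la_G$ is a left Haar measure, and $\va$ is called \emph{ergodic} if $\tf$ is. The second is the extension of $T$ by the \emph{Rokhlin cocycle} $x\mapsto S_{\va(x)}$. Every ergodic extension of $T$ can be written in this way \cite{DL}.

For a class $\cf$ of automorphisms, $\cf^\perp$ consists of the ergodic automorphisms that are disjoint \cite{Fu} from all members of $\cf$. The class $\cm(\cf^\perp)$ of \emph{multipliers} consists of the ergodic automorphisms whose ergodic joinings with members of $\cf^\perp$ all lie in $\cf^\perp$. The same definitions apply to $G$-actions. The classical case is the class $\WM$ of weakly mixing automorphisms; see \cite{BGR} and \cite{FMZ} for recent work on other classes.

Glasner and Weiss \cite{GW} found non-distal members of $\WM^\perp$, and Glasner \cite{Gl} found non-distal multipliers. Lema\'nczyk and Parreau \cite{LP03} constructed an extension $\tfs$ of a rotation which lies in $\WM^\perp$ but is not a multiplier. In their example the group $e(\tf)$ of $L^\infty$-eigenvalues of $\tf$ is uncountable. For a rotation $T$ and an ergodic $\va$, Danilenko and Lema\'nczyk \cite{DL} showed that countability of $e(\tf)$ makes $\tfs$ a multiplier. They noted that, by \cite{LP03}, their condition is also necessary when $G$ is countable Abelian and $\cs$ is Bernoulli. Austin and Lema\'nczyk \cite{AL} extended the sufficiency to all bases: if $\cf\subset\WM$, $T\in\cm(\cf^\perp)$, $\va$ and $\cs$ are ergodic and $e(\tf)$ is countable, then $\tfs\in\cm(\cf^\perp)$. A later result of Lema\'nczyk and Parreau \cite[Section 2.2]{LP12}, inserted into their proof, weakens countability to $\sigma_R(e(\tf))=0$ for $R\in\cf$, where $\sigma_R$ is the maximal spectral type of $R$ on $L^2_0$. These are sufficient conditions, and they take no account of $\cs$.

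Here we give a necessary and sufficient condition. For an automorphism $R$, let $R^\va$ be the Mackey action of $G$ on the space of ergodic components of $\tf\times R$, and put $\cf^\va=\{R^\va:R\in\cf\}$. If $\va$ is ergodic, then $R^\va$ preserves a probability measure and can be read off from the spectral resolution of $R$ (Proposition~\ref{explicit}). In this case our main result (Theorem~\ref{main}) is as follows.

\smallskip
\emph{Let $\va$ and $\cs$ be ergodic and let $\cf\subset\WM$. Then}
\[
\tfs\in\cm(\cf^\perp)\iff T\in\cm(\cf^\perp)\ \text{ and }\ \cs\in\cm\big((\cf^\va)^\perp\big).
\]

For an arbitrary cocycle the same statement holds relative to the Mackey action of $\va$. For an ergodic $R$ that is not weakly mixing, one further condition is needed, which we identify in the Appendix. Thus neither the assumption on $e(\tf)$, nor the ergodicity of $\va$, nor the weak mixing of $R$ is required for a complete criterion.

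We then fix one of $\va$ and $\cs$ and let the other vary. For any $G$, any cocycle $\va$ and any $T\in\cm(\cf^\perp)$, all ergodic extensions $\tfs$ are multipliers if and only if $\sigma_R(e(\tf))=0$ for every $R\in\cf$ (Theorem~\ref{cocycles}). When this fails, the Poisson action of $G$ is always a counterexample. So for $\cf=\WM$ the countability assumption of \cite{AL} is necessary for the conclusion to hold for all $\cs$, while the ergodicity of $\va$ is superfluous. In the other direction, suppose that all ergodic self-joinings of $\cs$ are disjoint from all rigid weakly mixing actions. Then $\cs$ lifts multipliers for every ergodic cocycle over an aperiodic base, however large $e(\tf)$ may be. For $G=\Z$ this condition is also necessary (Theorem~\ref{actions}).

The proof rests on a correspondence between extensions of $T$ and relatively finite measure-preserving extensions of the Mackey action. It is a form of the isomorphism of simplices of invariant measures from \cite{LP03} and \cite{DL}. We combine it with the countable index theorem of \cite{AL} and with the factor that \cite{LP12} attaches to a group of eigenvalues. Since we need these tools for non-ergodic skew products, we prove them in the form in which they are used.

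\section{Relatively finite measure-preserving extensions and their joinings}

Let $\Gamma$ be an l.c.s.c.\ group. A \emph{$\Gamma$-space} is a standard probability space with a measurable non-singular action of $\Gamma$, and we often use one letter for both the space and the action. Everything is taken modulo null sets, and we pass to Borel models when points are needed \cite[Appendix B]{Zi}. A factor is identified with its $\sigma$-algebra, so that $\Omega'\subset\Omega$, $\Omega'\vee\Omega''$ and $\E(\,\cdot\,|\,\Omega')$ make sense.

As in \cite{DL}, $\Omega$ is \emph{relatively finite measure-preserving} (r.f.m.p.) over a factor $\Omega'$ if the Radon--Nikod\'ym derivatives of the action are $\Omega'$-measurable. Equivalently,
\[
\E(F\circ\gamma\,|\,\Omega')=\E(F\,|\,\Omega')\circ\gamma\qquad(F\in L^\infty(\Omega),\ \gamma\in\Gamma).
\]
From now on the word \emph{extension} always means r.f.m.p.\ extension. In particular, extensions of measure-preserving systems are measure-preserving. If $\Omega''\subset\Omega'\subset\Omega$, then $\Omega$ is an extension of $\Omega''$ exactly when both steps are extensions. If $B$ is an extension of $C$, and $C$ is any factor of $\Omega$, then the relative product $\Omega\times_CB$ is an extension of $\Omega$, because the fibre measures of $B$ over $C$ are equivariant.

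\begin{Lemma}\label{inv}
Let $\Omega$ be an extension of $\Omega'$, and let $\ci$ and $\ci'$ be their $\sigma$-algebras of invariant sets.

{\rm(a)} $\ci$ and $\Omega'$ are independent over $\ci'$.

{\rm(b)} If $\ci'\subset\cj\subset\ci$ and $\Omega=\Omega'\vee\cj$, then $\cj=\ci$.
\end{Lemma}

\begin{proof}
If $F\in L^\infty(\ci)$, then $\E(F\,|\,\Omega')$ is invariant, which gives (a). Suppose in addition that $\E(F\,|\,\cj)=0$. For $v\in L^\infty(\cj)$ we get
\[
\E(Fv\,|\,\Omega')=\E(Fv\,|\,\ci')=\E\big(v\,\E(F\,|\,\cj)\,|\,\ci'\big)=0.
\]
So $F$ is orthogonal to all products $uv$ with $u\in L^\infty(\Omega')$. Under the assumption of (b) these span $L^2(\Omega)$, and $F=0$.
\end{proof}

\begin{Def}\label{def}
Let $B$ and $B'$ be extensions of $C$. A \emph{joining over $C$} is an extension $B\vee B'$ of $C$ generated by copies of these two extensions. We write $B\perp_CB'$ if in every such joining $B$ and $B'$ are independent over $C$. For a class $\cd$ of extensions of $C$, let $\cd^\perp$ consist of the ergodic extensions $B'$ with $B'\perp_CD$ for all $D\in\cd$. Let $\cm_C(\cd^\perp)$ consist of the ergodic extensions whose ergodic joinings over $C$ with members of $\cd^\perp$ all lie in $\cd^\perp$.
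\end{Def}

When $C$ is a point, these are the usual notions for measure-preserving actions. Joinings of subextensions can be lifted by forming relative products, so $\perp_C$ passes to subextensions. Similarly, by also passing to an ergodic component, one sees that $\cm(\cf^\perp)$ is closed under factors. Joining with the one-point system shows that $\cm(\cf^\perp)\subset\cf^\perp$.

By a \emph{relative eigenfunction} of $\Omega$ over $\Omega'$ we mean a function $f$ of modulus one such that $(f\circ\gamma)\ov f$ is $\Omega'$-measurable for all $\gamma$. The next lemma is a version of Furstenberg's classical argument for group extensions \cite{Fu}.

\begin{Lemma}\label{furst}
Let $A$ and $Z_0\subset Z_1$ be measure-preserving $\Z$-spaces. Suppose that $L^2(Z_1)$ is spanned by modules $fL^2(Z_0)$, where the $f$ are relative eigenfunctions over $Z_0$. If $A\perp Z_0$ and $A\times Z_1$ is ergodic, then $A\perp Z_1$.
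\end{Lemma}

\begin{proof}
In any joining of $A$ and $Z_1$ we have $A\vee Z_0=A\times Z_0$. Let $f$ be a relative eigenfunction and put $h=\E(f\,|\,A\vee Z_0)$, a function on $A\times Z_0$. The dynamics multiplies $h$ and $f$ by the same unimodular function on $Z_0$. Hence $h\ov f$, viewed on the direct product $A\times Z_1$, is invariant and therefore constant. So $h$ does not depend on the $A$-coordinate. It follows that $\E(F\,|\,A\vee Z_0)$ is $Z_0$-measurable for all $F\in L^2(Z_1)$, and then $\E(F\,|\,A)$ is constant.
\end{proof}

\section{Cocycles and Mackey actions}\label{mackey}

Fix an ergodic automorphism $T$ of $(X,\mu)$, an arbitrary cocycle $\va:X\to G$, and a probability measure $\la$ equivalent to $\la_G$. For an extension $A$ of $X$, not necessarily ergodic, let $\wt A$ be the product of the probability spaces $A$ and $(G,\la)$. It is a $(\Z\times G)$-space. The group $\Z$ acts by the skew product $A_\va$, with $\va$ regarded as a function on $A$, and $G$ acts by $\tau_h(a,g)=(a,gh^{-1})$. The space $\wt A$ is an extension of $\wt X$, and its $G$-invariant sets form $A$.

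Let $A^\flat$ be the $\sigma$-algebra of $\Z$-invariant sets in $\wt A$. As a $G$-space it is the \emph{Mackey action} of $\va$ over $A$. It is ergodic if and only if $A$ is, since both conditions say that $\wt A$ is ergodic for $\Z\times G$. We put
\[
C=X^\flat .
\]
Thus $C$ is a point exactly when $\va$ is ergodic. By Lemma~\ref{inv}(a), $\E(\,\cdot\,|\,C)$ agrees with $\E(\,\cdot\,|\,\wt X)$ on $L^\infty(A^\flat)$, so $A^\flat$ is an extension of $C$. The following lemma lets us go back.

\begin{Lemma}\label{quot}
Let $\Omega$ be a $(\Z\times G)$-space extending $\wt X$, and let $A$ be its $\sigma$-algebra of $G$-invariant sets. Then $A$ is a measure-preserving extension of $X$, and $\Omega=\wt A$.
\end{Lemma}

\begin{proof}
Let $\gamma:\Omega\to G$ be the $G$-coordinate of $\wt X$. In a suitable Borel model $\gamma(\tau_h\omega)=\gamma(\omega)h^{-1}$ holds identically \cite[Proposition B.5]{Zi}. Then $\omega\mapsto\tau_{\gamma(\omega)}\omega$ is $G$-invariant, and together with $\gamma(\omega)$ it determines $\omega$. Hence $A$ and $\gamma$ generate $\Omega$. By Lemma~\ref{inv}(a) for the group $G$, $A$ and $\wt X$ are independent over $X$, so $A$ is independent of $\gamma$. Finally, $\Z$ acts on $A$, and $\E(\,\cdot\,|\,X)=\E(\,\cdot\,|\,\wt X)$ commutes with this action on $L^\infty(A)$. So the action preserves the measure.
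\end{proof}

Given a $G$-space $B$ extending $C$, let $\Z$ act trivially on $B$. Lemma~\ref{quot} then defines an extension $B^\sharp$ of $X$ by
\[
\wt{B^\sharp}=\wt X\times_CB .
\]
Lemma~\ref{inv} gives
\begin{equation}\label{adj}
(B^\sharp)^\flat=B,\qquad \wt{(A^\flat)^\sharp}=\wt X\vee A^\flat\subset\wt A .
\end{equation}
So $B^\sharp$ is ergodic exactly when $B$ is, and $(A^\flat)^\sharp$ is a subextension of $A$. Also $(B\vee B')^\sharp=B^\sharp\vee B'^\sharp$ for any joining over $C$.

Extensions by Rokhlin cocycles are of this form:
\begin{equation}\label{rok}
\tfs=(C\times Y)^\sharp .
\end{equation}
Indeed, on $X\times Y\times G$ the map $(x,y,g)\mapsto S_g^{-1}y$ is $\Z$-invariant and $G$-equivariant. It has law $\nu$ and is independent of $\wt X$, and together with $\wt X$ it generates the whole $\sigma$-algebra.

\begin{Lemma}\label{transfer}
Let $B$ be an extension of $C$.

{\rm(a)} For any extension $A$ of $X$, we have $A\perp_XB^\sharp$ if and only if $A^\flat\perp_CB$.

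{\rm(b)} If $A=W\vee B^\sharp$ is a joining over $X$, then $A^\flat=W^\flat\vee B$ and $\wt A=\wt W\vee A^\flat$.
\end{Lemma}

\begin{proof}
(a) Suppose that $A^\flat\perp_CB$, and let $J=A\vee B^\sharp$ be a joining over $X$. Both $A^\flat$ and $B$ are subextensions of $J^\flat$, so they are independent over $C$. Lemma~\ref{inv}(a), applied to $\wt J$ over $\wt A$, gives
\[
\E(v\,|\,\wt A)=\E(v\,|\,A^\flat)=\E(v\,|\,C)\qquad(v\in L^\infty(B)).
\]
Hence $\wt{B^\sharp}=\wt X\vee B$ and $\wt A$ are independent over $\wt X$. This means that $B^\sharp$ and $A$ are independent over $X$.

Conversely, suppose that $A\perp_XB^\sharp$, and let $K=A^\flat\vee B$ be a joining over $C$. By (\ref{adj}) we have $(A^\flat)^\sharp\perp_XB^\sharp$, so these two subextensions of $K^\sharp$ are independent over $X$. Therefore $A^\flat$ and $B$ are independent over $\wt X$ in $\wt X\times_CK$. On $L^\infty(K)$, conditioning on $\wt X$ is the same as conditioning on $C$, and so they are independent over $C$.

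(b) We have $\wt A=\wt W\vee B$ and $W^\flat\vee B\subset A^\flat$. Apply Lemma~\ref{inv}(b) to $\wt A$ over $\wt W$, with $\cj=W^\flat\vee B$.
\end{proof}

Everything in this section and the next also applies with an ergodic extension $W$ of $X$ as the base and $W^\flat$ in place of $C$. The space $A^\flat$ does not depend on which base is used.

\section{$L^\infty$-eigenvalues and the action $R^\va$}

Let $\T$ be the unit circle. We write $E=e(\tf)$ for the set of $t\in\T$ such that $f\circ\tf=tf$ for some non-zero $f\in L^\infty(\wt X)$. Replacing $f$ by $\operatorname{sgn}f$, which is $f/|f|$ where $f\neq0$ and $0$ elsewhere, shows that it is enough for $f$ to be measurable. Part (b) of the next lemma is \cite[Theorem 2]{AL} when the skew products are ergodic.

\begin{Lemma}\label{eig}
{\rm(a)} $E$ is a Borel subgroup of $\T$, and there is a Borel map $t\mapsto f_t$ from $E$ to $L^2(\wt X)$ with $|f_t|=1$ and $f_t\circ\tf=tf_t$.

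{\rm(b)} If $W$ is an ergodic extension of $X$, then $E$ has countable index in $e(W_\va)$.
\end{Lemma}

\begin{proof}
(a) If $f$ is an eigenfunction, then each $\operatorname{sgn}f\circ\tau_h$ is an eigenfunction with the same eigenvalue and has a $\tf$-invariant support. Since $\Z\times G$ acts ergodically, countably many of these supports cover $\wt X$. Patching gives an eigenfunction of modulus one. The eigenfunctions of modulus one form a Polish group in the $L^2$-topology, and the eigenvalue is a continuous homomorphism from this group onto $E$. Its kernel has a Borel transversal, and the Lusin--Souslin theorem gives (a); see \cite[12.17 and 15.2]{Ke}.

(b) Let $f$ and $f'$ be eigenfunctions of $W_\va$ of modulus one, with eigenvalues $t$ and $t'$. Composition with $\tf$ multiplies $\E(f\ov{f'}\,|\,\wt X)$ by $t/t'$. So if $t/t'\notin E$, this function vanishes and $f\perp f'$. Now use the separability of $L^2(\wt W)$.
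\end{proof}

Let $R$ be a measure-preserving automorphism of a standard probability space $Z$, with Koopman operator $U_R$. Define the extension $R^\va$ of $C$ by
\[
R^\va=(X\times Z)^\flat .
\]
For a Borel set $\Delta\subset\T$, let $H_\Delta\subset L^2(Z)$ be the corresponding spectral subspace of $U_R$. The first assertion below is due to Lema\'nczyk and Parreau \cite[Section 2.2]{LP12}, who derive it from the saturation property of \cite{HMP}. We give a direct proof, along the lines of the ergodic multiplier theorem \cite[Theorem 2.7.1]{Aa}.

\begin{Prop}\label{factor}
There is a factor $Z_E$ of $R$ with $L^2(Z_E)=H_E$, and
\[
(R^\va)^\sharp=X\times Z_E .
\]
In particular, $R^\va=C$ if and only if $\sigma_R(E)=0$.
\end{Prop}

\begin{proof}
Identify $L^2(\wt X\times Z)$ with $L^2(\wt X;L^2(Z))$. An element $F$ is invariant under $\tf\times R$ exactly when
\begin{equation}\label{invF}
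F(\tf\tilde x)=U_R^{-1}F(\tilde x)\quad\text{a.e.}
\end{equation}
Write $L^2(Z)=\bigoplus_iL^2(\T,\sigma_i)$, with $U_R$ acting as multiplication by $t$. The components of an invariant $F$ satisfy $F_i(\tf\tilde x,t)=\ov tF_i(\tilde x,t)$, so they vanish a.e.\ on $\{t\notin E\}$. Thus $F$ takes values in $H_E$.

Choose a version of $f_t(\tilde x)$ that is jointly measurable for the measures $\sigma_i$. Let $V(\tilde x)$ be the unitary operator on $H_E$ given by multiplication by $t\mapsto\ov{f_t(\tilde x)}$. For each $h\in H_E$ the function $V(\cdot)h$ satisfies (\ref{invF}). The map $F\mapsto V(\cdot)F(\cdot)$ is a unitary operator on $L^2(\wt X;H_E)$ commuting with $L^\infty(\wt X)$. Hence the closed $L^\infty(\wt X)$-module generated by the invariant functions is $L^2(\wt X;H_E)$. In other words,
\[
L^2(\wt X\vee R^\va)=L^2(\wt X;H_E).
\]
Intersecting with $L^2(Z)$ shows that $H_E=L^2(Z_E)$ for $Z_E=Z\cap(\wt X\vee R^\va)$. So $\wt X\vee R^\va=\wt X\times Z_E$, and the remaining assertions follow from (\ref{adj}).
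\end{proof}

\begin{Cor}\label{disj}
Assume that $T\perp R$. For extensions $A$ of $X$ and $B$ of $C$,
\[
A\perp Z_E\iff A^\flat\perp_CR^\va,\qquad\quad
B^\sharp\perp R\iff B\perp_CR^\va .
\]
In particular, $B^\sharp\perp R$ if and only if $B^\sharp\perp Z_E$.
\end{Cor}

\begin{proof}
Since $T\perp R$, we have $A\perp Z_E$ exactly when $A\perp_XX\times Z_E$, and $B^\sharp\perp R$ exactly when $B^\sharp\perp_XX\times Z$. Apply Lemma~\ref{transfer}(a) and Proposition~\ref{factor}.
\end{proof}

We next compare the factors $Z_E$ obtained from two different bases.

\begin{Lemma}\label{cosets}
Let $R$ be ergodic, let $W$ be an ergodic extension of $X$, and put $E'=e(W_\va)$. Then $L^2(Z_{E'})$ is a countable orthogonal sum of modules $fL^2(Z_E)$, where the $f$ are relative eigenfunctions over $Z_E$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{eig}(b), $H_{E'}$ is a countable orthogonal sum of spaces $H_{cE}$. Fix $c$ with $H_{cE}\neq0$. Apply Proposition~\ref{factor} to the automorphism $(z,u)\mapsto(Rz,cu)$ of $Z\times\T$. A function $h\in L^2(Z)$ lies in $H_{cE}$ exactly when $h(z)\ov u$ is $(Z\times\T)_E$-measurable, and it lies in $H_E$ exactly when $h(z)$ is. It follows that $H_{cE}$ is an $L^\infty(Z_E)$-module. It also follows that, for $h,f\in H_{cE}$ with $f$ bounded,
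\[
|h|\in H_E,\qquad\operatorname{sgn}h\in H_{cE},\qquad h\ov f\in H_E .
\]
If $h\neq0$, the supports of the functions $\operatorname{sgn}h\circ R^n$ are $Z_E$-measurable and cover $Z$. Patching gives $f\in H_{cE}$ with $|f|=1$. Then $H_{cE}=fL^2(Z_E)$ and $(f\circ R)\ov f\in H_E$.
\end{proof}

Suppose for the rest of this section that $\va$ is ergodic. Each $f_t$ is then unique up to a scalar. So $f_t(x,gh)=\chi_t(h)f_t(x,g)$ for a continuous character $\chi_t$ of $G$, and $f_t(x,g)=\xi_t(x)\chi_t(g)$. The eigenvalue equation becomes
\begin{equation}\label{chi}
\chi_t\circ\va=t\cdot\xi_t/\xi_t\circ T .
\end{equation}
Conversely, any solution $(\chi,\xi)$ of this equation gives an eigenfunction $\xi(x)\chi(g)$. Thus $\chi_t$ is the only character whose composition with $\va$ is cohomologous to the constant $t$.

\begin{Prop}\label{explicit}
Let $\va$ be ergodic, and let $P_R$ be the spectral resolution of $U_R$. Then $R^\va$ is isomorphic to a measure-preserving action on $Z_E$ whose Koopman operators are
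\[
K_g=\int_E\chi_t(g)\,dP_R(t),\qquad g\in G .
\]
\end{Prop}

\begin{proof}
If $F$ satisfies (\ref{invF}), then $V(\cdot)^{-1}F(\cdot)$ is $\tf$-invariant, hence constant. So $h\mapsto V(\cdot)h$ is a unitary operator from $H_E$ onto $L^2(R^\va)$, and $(V(\cdot)h)\circ\tau_g=V(\cdot)K_gh$. Fix a countable algebra of sets generating $R^\va$. For a.e.\ $\tilde x$, the unitary operator $V(\cdot)h\mapsto V(\tilde x)h$ sends the indicator of each of these sets to the indicator of its section at $\tilde x$. For such an $\tilde x$ it therefore comes from an isomorphism between the probability spaces $R^\va$ and $Z_E$. Since $V(\tilde x)$ commutes with $K_g$, this isomorphism carries composition with $\tau_g$ to $K_g$.
\end{proof}

\section{Lifting multipliers of $\cf^\perp$}

The cocycle $\va$ is again arbitrary. To test the multiplier property we must join $B^\sharp$ with an arbitrary system, which need have nothing to do with $\va$. The following proposition shows that such a test can still be carried out over the Mackey action.

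\begin{Prop}\label{key}
Let $R$ be ergodic, and let $A=W\vee B^\sharp$ be an ergodic joining over $X$, where $W\perp R$ and $B$ is an extension of $C$. Then $A\perp R$ if and only if
\[
W^\flat\vee B\perp_CR^\va\quad\text{and}\quad e(A)\cap e(R)=\{1\}.
\]
\end{Prop}

\begin{proof}
By Lemma~\ref{transfer}(b) and Corollary~\ref{disj}, the first condition says that $A\perp Z_E$. The second says that $A\times R$ is ergodic. So both are necessary.

Suppose that they hold, and put $E'=e(W_\va)$. Lemmas~\ref{cosets} and~\ref{furst} give $A\perp Z_{E'}$. Now take $W$ as the base. By Lemma~\ref{transfer}(b) we have $\wt A=\wt W\vee A^\flat$. By (\ref{adj}), this means that $A=(A^\flat)^\sharp$ when $\sharp$ is formed over $W$. As $W\perp R$, the last assertion of Corollary~\ref{disj} applies over $W$ and gives $A\perp R$.
\end{proof}

\begin{Th}\label{main}
Let $T$ be an ergodic automorphism, let $\va$ be any cocycle with values in an l.c.s.c.\ group $G$, and let $\cf\subset\WM$. For an ergodic extension $B$ of the Mackey action $C$,
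\[
B^\sharp\in\cm(\cf^\perp)\iff T\in\cm(\cf^\perp)\ \text{ and }\ B\in\cm_C\big((\cf^\va)^\perp\big).
\]
With $B=C\times Y$ this applies to every ergodic $\tfs$. In particular, if $\va$ and $\cs$ are ergodic, then
\[
\tfs\in\cm(\cf^\perp)\iff T\in\cm(\cf^\perp)\ \text{ and }\ \cs\in\cm\big((\cf^\va)^\perp\big).
\]
\end{Th}

\begin{proof}
Suppose that $B^\sharp\in\cm(\cf^\perp)$. Then its factor $T$ is a multiplier too, and in particular $T\in\cf^\perp$. Let $B'\in(\cf^\va)^\perp$, and let $K=B\vee B'$ be an ergodic joining over $C$. By Corollary~\ref{disj}, $B'^\sharp\in\cf^\perp$. Hence the ergodic joining $K^\sharp=B^\sharp\vee B'^\sharp$ lies in $\cf^\perp$. Corollary~\ref{disj} now gives $K\in(\cf^\va)^\perp$.

For the converse, let $S'\in\cf^\perp$, and let $A=B^\sharp\vee S'$ be an ergodic joining. Its factor $W=X\vee S'$ lies in $\cf^\perp$, because $T$ is a multiplier. Thus $W^\flat\in(\cf^\va)^\perp$ by Corollary~\ref{disj}. By Lemma~\ref{transfer}(b), $A^\flat=W^\flat\vee B$ is an ergodic joining over $C$. The assumption on $B$ puts it in $(\cf^\va)^\perp$. Every $R\in\cf$ has $e(R)=\{1\}$, so Proposition~\ref{key} gives $A\in\cf^\perp$.

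The last assertions follow from (\ref{rok}).
\end{proof}

\section{Cocycles that lift multipliers for every action}

Let $\cp$ be the \emph{Poisson action} of $G$, that is, the action by left translations on the Poisson point process $\omega$ on $G$ with intensity $\la_G$. Any normalization of $\la_G$ may be used. Part (b) below extends the Bernoulli counterexample of \cite{LP03} to all groups, bases and cocycles, and to a prescribed $R$.

\begin{Th}\label{cocycles}
Let $T$ be ergodic, let $\va:X\to G$ be any cocycle, and let $\cf\subset\WM$.

{\rm(a)} If $T\in\cm(\cf^\perp)$ and $\sigma_R(e(\tf))=0$ for all $R\in\cf$, then every ergodic $\tfs$ lies in $\cm(\cf^\perp)$.

{\rm(b)} If $\sigma_R(e(\tf))>0$ for some $R\in\cf$, then $T_{\va,\cp}$ is ergodic and has an ergodic self-joining that is not disjoint from $R$. In particular, $T_{\va,\cp}\notin\cm(\cf^\perp)$.
\end{Th}

\begin{proof}
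(a) By Proposition~\ref{factor}, $R^\va=C$ for all $R\in\cf$. So the condition on $B$ in Theorem~\ref{main} holds automatically.

(b) Since $\sigma_R$ is continuous, $E$ is uncountable. Therefore $\tf$ has no invariant set of finite positive $\mu\ot\la_G$-measure: the restrictions of the $f_t$ to such a set would be uncountably many orthogonal non-zero functions.

We deduce that $T_{\va,\cp\times\cp}$ is ergodic. By the chaos expansion \cite[Chapter 18]{LaPe}, the Koopman representation of $\cp\times\cp$ on $L^2_0$ is a direct sum of subrepresentations of the diagonal left translation representations on $L^2(G^n)$, $n\geq1$. A non-constant invariant function would thus give a non-zero $F\in L^2(X\times G^n)$ with
\[
F(Tx,\va(x)g_1,\dots,\va(x)g_n)=F(x,g_1,\dots,g_n).
\]
Integrating $|F|^2$ over $g_2,\dots,g_n$ would produce a non-zero, integrable, $\tf$-invariant function. One of its superlevel sets would have finite positive measure, a contradiction. As $R$ is weakly mixing, $T_{\va,\cp\times\cp}\times R$ is ergodic as well. Denote its points by $(x,\omega,\omega',z)$.

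By Proposition~\ref{factor}, there is a strictly $(\tf\times R)$-invariant Borel set $I\subset X\times G\times Z$ that is not $\wt X$-measurable. Its sections $I_{x,z}\subset G$ satisfy $I_{Tx,Rz}=\va(x)I_{x,z}$. Define a third configuration by
\[
\omega''=\omega|_{I_{x,z}}+\omega'|_{G\setminus I_{x,z}} .
\]
Given $(x,z)$, it is a Poisson process with intensity $\la_G$, and the dynamics translates it by $\va(x)$. So $(x,\omega)$ and $(x,\omega'')$ generate an ergodic self-joining of $T_{\va,\cp}$. For a relatively compact Borel set $Q\subset G$,
\[
\E\Big(\big(\omega(Q)-\la_G(Q)\big)\big(\omega''(Q)-\la_G(Q)\big)\,\Big|\,x,z\Big)=\la_G(Q\cap I_{x,z}).
\]
If the self-joining were disjoint from $R$, then $(x,\omega,\omega'')$ would be independent of $z$, and the left side would depend on $x$ alone. Letting $Q$ run through a countable generating ring, we would find that $I$ is $\wt X$-measurable, contrary to its choice.
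\end{proof}

Recall that $\va$ is \emph{recurrent} if $\tf$ is conservative. An action is \emph{mildly mixing} if the constants are the only $f\in L^2$ such that $f\circ g_k\to f$ for some sequence $g_k\to\infty$.

\begin{Cor}\label{classes}
Let $T\in\cm(\cf^\perp)$, and let $\va$ be any cocycle.

{\rm(a)} For $\cf=\WM$, all ergodic extensions $\tfs$ lie in $\cm(\cf^\perp)$ if and only if $e(\tf)$ is countable.

{\rm(b)} For a non-empty class $\cf$ of non-trivial mildly mixing automorphisms, all ergodic extensions $\tfs$ lie in $\cm(\cf^\perp)$ if and only if $\va$ is recurrent.
\end{Cor}

\begin{proof}
(a) A countable set is null for every continuous measure. An uncountable Borel subgroup of $\T$ carries a continuous symmetric probability measure. The Gaussian automorphism $R$ with this spectral measure is weakly mixing and has $\sigma_R(E)>0$.

(b) For recurrent $\va$ we use the argument of \cite{FW}. If $F$ satisfies (\ref{invF}), then for a.e.\ $\tilde x$ recurrence gives $n_k\to\infty$ with
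\[
U_R^{-n_k}F(\tilde x)=F(\tf^{n_k}\tilde x)\to F(\tilde x).
\]
So $F(\tilde x)$ is a constant function on $Z$. Hence $R^\va=C$ and $\sigma_R(E)=0$. If $\va$ is not recurrent, then the dissipative part of $\tf$, being $(\Z\times G)$-invariant, is all of $\wt X$. Then $E=\T$.
\end{proof}

\begin{Remark}
For $G=\Z$, Sinai's theorem shows that every ergodic $S$ of positive entropy has a Poisson action of small intensity as a factor. So under the assumption of Theorem~\ref{cocycles}(b), no such $S$ gives a multiplier $T_{\va,S}$.
\end{Remark}

\section{Actions that lift multipliers for every ergodic cocycle}

In this section $\va$ is ergodic, so that all the $G$-actions involved preserve probability measures. Let $R$ be weakly mixing, let $R_E$ be its factor on $Z_E$, and put $D=R^\va$. By Proposition~\ref{factor}, $(D\times D)^\sharp=X\times Z_E\times Z_E$. Hence
\begin{equation}\label{square}
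D\times D=(R_E\times R_E)^\va\ \text{ is ergodic},
\end{equation}
that is, $D$ is weakly mixing. This allows us to test the multiplier property on self-joinings. For automorphisms the next lemma is known; see \cite{LP03} and \cite[Section 7]{BGR}.

\begin{Lemma}\label{self}
Let $\cs$ be an ergodic $G$-action, and let $\cd$ be a class of weakly mixing $G$-actions. If every ergodic self-joining of $\cs$ is disjoint from $D\times D$ for all $D\in\cd$, then $\cs\in\cm(\cd^\perp)$.
\end{Lemma}

\begin{proof}
Consider a joining of $Y$, $Y'$ and $D$, where $Y'\in\cd^\perp$ and $D\in\cd$. Form its relative square over $Y'$, and mark the two copies by the indices $1$ and $2$. Since $D$ is independent of $Y'$, we have $D_1\vee D_2=D\times D$. This system is ergodic, so the hypothesis and ergodic decomposition show that it is independent of $Y_1\vee Y_2$. For bounded real functions $f$ on $Y$ and $h$ on $D$ with $\int h=0$, we obtain
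\[
\|\E(fh\,|\,Y')\|_2^2=\E(f_1f_2)\,\E(h_1h_2)=0 .
\]
Thus $Y\vee Y'$ is independent of $D$.
\end{proof}

Theorem~\ref{main}, Lemma~\ref{self} and (\ref{square}) give the following form of the criterion for the classical case.

\begin{Cor}\label{wm}
Let $T\in\cm(\WM^\perp)$, and let $\va$ and $\cs$ be ergodic. Then $\tfs\in\cm(\WM^\perp)$ if and only if every ergodic self-joining of $\cs$ is disjoint from $R^\va$ for all $R\in\WM$.\qed
\end{Cor}

It remains to see which actions can occur as $R^\va$. An action is \emph{rigid} if its Koopman operators converge strongly to the identity along some sequence $g_k\to\infty$. For a probability measure $\sigma$ on $\T$, let $\cu(\sigma)$ be the Polish group of functions of modulus one, with the invariant metric from $L^2(\sigma)$. Let $\iota\in\cu(\sigma)$ be the function $\iota(t)=t$.

\begin{Prop}\label{rigid}
Let $T$ be aperiodic, $G$ non-compact, $\va$ ergodic and $R$ weakly mixing. Then $R^\va$ is rigid.
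\end{Prop}

\begin{proof}
We may assume that $\sigma_R(E)>0$. Let $\sigma$ be the normalized restriction of $\sigma_R$ to $E$; it is a continuous measure. The formula $j(g)(t)=\chi_t(g)$ defines a continuous homomorphism $j:G\to\cu(\sigma)$. By Proposition~\ref{explicit}, it suffices to find $g_k\to\infty$ with $j(g_k)\to1$. Suppose that there is no such sequence. Then the preimage under $j$ of a small closed ball about $1$ is compact. So $H=j(G)$ is locally compact, and hence closed in $\cu(\sigma)$.

Regard $t\mapsto f_t(x,g)$ as an element $f(x,g)$ of $\cu(\sigma)$. We have $f\circ\tf=\iota f$ and $f(x,g)=\xi(x)j(g)$ for a measurable $\xi:X\to\cu(\sigma)$. Therefore $\xi(Tx)H=\iota\,\xi(x)H$. So the law of $\xi H$ is a probability measure on $\cu(\sigma)/H$ invariant under translation by $\iota$. For each $\varepsilon>0$ some $\varepsilon$-ball has positive measure, and only finitely many of its translates by powers of $\iota$ can be pairwise disjoint. Hence the powers of $\iota H$ form a totally bounded set, and their closure is a compact group. Its preimage in $\cu(\sigma)$ is an extension of a compact group by $H$, so it is locally compact \cite[5.25]{HR}.

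By Weil's lemma \cite[9.1]{HR}, the closure of $\{\iota^n:n\in\Z\}$ is now either compact or an infinite discrete group. In the first case $\sigma$ would be purely atomic, which it is not. The second case is also impossible. Indeed, $\tf$ is ergodic on a non-atomic space, hence conservative, and the equation $f\circ\tf^n=\iota^nf$ gives $\iota^{n_k}\to1$ for some $n_k\to\infty$.
\end{proof}

For $G=\Z$ there is no other restriction.

\begin{Prop}\label{realize}
For every rigid weakly mixing automorphism $R$ there are an irrational rotation $T$ and an ergodic cocycle $\va:X\to\Z$ such that $\sigma_R$ is carried by $e(\tf)$ and $R^\va$ is generated by a copy of $R$.
\end{Prop}

\begin{proof}
We may assume that $R$ is non-trivial. Let $\sigma$ be a probability measure of type $\sigma_R$, and choose an increasing sequence $q_k$ with $\iota^{q_k}\to1$ in $\cu(\sigma)$. By Weyl's theorem, $(q_k\alpha)$ is dense modulo $1$ for a.e.\ $\alpha$. Fix an irrational $\alpha$ with this property, and let $T$ be the rotation by $\alpha$ on $X=[0,1)$. After passing to a subsequence, $T^{n_k}\to\mathrm{Id}$ for $n_k=q_k+1$.

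For a measurable $b:X\to\Z$, put $\va_b=1+b-b\circ T$ and $\xi_b=\iota^{b}:X\to\cu(\sigma)$. Let $\mathcal X$ be the closure of the set of pairs $(\va_b,\xi_b)$ under convergence in measure. It is a Polish space, and each $(\va,\xi)\in\mathcal X$ satisfies
\begin{equation}\label{quasi}
\iota^{\va}=\iota\cdot\xi/\xi\circ T .
\end{equation}
Write $\va^{(n)}=\va+\va\circ T+\dots+\va\circ T^{n-1}$. For a dyadic interval $I$, let $O_I\subset\mathcal X$ be the open set of pairs such that
\[
\mu\big(I\cap T^{-n}I\cap\{\va^{(n)}=1\}\big)>\mu(I)/3\quad\text{for some }n\geq1 .
\]

We show that $O_I$ is dense. Fix $b$, and take a Rokhlin tower of height $2n_k$ and measure greater than $1-1/k$. Let $L_k$ be its lower half, and put $b_k=b+q_k1_{T^{n_k}L_k}$. Then $\va_{b_k}=\va_b$ outside a set of measure at most $1/n_k$, and $\xi_{b_k}\to\xi_b$ uniformly. If $x\in L_k$ and $b(T^{n_k}x)=b(x)$, then
\[
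\va_{b_k}^{(n_k)}(x)=n_k-q_k=1 .
\]
Since $\mu(L_k)\to1/2$ and $\mu(L_k\triangle TL_k)\to0$, ergodicity gives $\mu(I\cap L_k)\to\mu(I)/2$. Also $\mu(I\triangle T^{-n_k}I)\to0$ and $\mu\{b\circ T^{n_k}\neq b\}\to0$. So $(\va_{b_k},\xi_{b_k})\in O_I$ for large $k$, which proves density.

By Baire's theorem, some $(\va,\xi)$ lies in every $O_I$. Given a set $Q$ of positive measure, choose $I$ with $\mu(I\setminus Q)<\mu(I)/6$. Then $Q\cap T^{-n}Q\cap\{\va^{(n)}=1\}$ has positive measure for some $n$. So $1$ is an essential value of $\va$, and $\va$ is ergodic \cite{Sch}. Comparing (\ref{quasi}) with (\ref{chi}), we see that $\sigma$-a.e.\ $t$ lies in $E$ and has $\chi_t(m)=t^m$. Hence $Z_E=Z$ and $K_m=U_R^m$ in Proposition~\ref{explicit}.
\end{proof}

\begin{Th}\label{actions}
Let $G$ be non-compact and let $\cs$ be an ergodic $G$-action.

{\rm(a)} Suppose that every ergodic self-joining of $\cs$ is disjoint from all rigid weakly mixing $G$-actions. Then $\tfs\in\cm(\cf^\perp)$ for every $\cf\subset\WM$, every aperiodic $T\in\cm(\cf^\perp)$ and every ergodic cocycle $\va$.

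{\rm(b)} If $G=\Z$ and the hypothesis of {\rm(a)} fails, then there are an irrational rotation $T\in\cm(\WM^\perp)$ and an ergodic cocycle $\va$ with $\tfs\notin\cm(\WM^\perp)$.
\end{Th}

\begin{proof}
(a) For $R\in\cf$, the action $R^\va\times R^\va$ is rigid and weakly mixing, by (\ref{square}) and Proposition~\ref{rigid}. Apply Lemma~\ref{self} and Theorem~\ref{main}.

(b) Let $R$ be rigid, weakly mixing and not disjoint from some ergodic self-joining of $\cs$. Take $T$ and $\va$ from Proposition~\ref{realize}. Rotations lie in $\cm(\WM^\perp)$ by Lemma~\ref{furst}, and Corollary~\ref{wm} applies.
\end{proof}

\begin{Remark}
Mildly mixing actions are disjoint from rigid ones, so (a) applies whenever all ergodic self-joinings of $\cs$ are mildly mixing. By Ratner's theorem \cite{Ra}, an ergodic self-joining of the horocycle flow on a compact quotient of $\mathrm{SL}_2(\mathbb R)$ is either the product or a finite cover which is again a horocycle flow. In both cases it is mixing. So horocycle flows, which were used as fibres in \cite{Gl} for specially chosen cocycles, lift multipliers for all ergodic cocycles over aperiodic bases.

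The same holds for the time-one map $h$ of such a flow. Indeed, an ergodic self-joining of $h$ averages to an ergodic self-joining of the flow; the latter is mixing, and so the two coincide. Now take $T$ and $\va$ from Proposition~\ref{realize}, with $R$ non-trivial. Then $T_{\va,h}$ is a multiplier of $\WM^\perp$ although $e(\tf)$ is uncountable, while $T_{\va,\cp}$ is not a multiplier. Both $h$ and $\cp$ have countable Lebesgue spectrum. So no condition on $\va$ and the Koopman representation of $\cs$ alone can replace the condition in Theorem~\ref{main}.
\end{Remark}

\appendix

\section{Appendix: Dropping weak mixing}

Theorem~\ref{main} needs a correction when $R$ has eigenvalues. The \emph{order} of a relative eigenfunction $f$ over $B'$ is the least $n\geq1$ such that $f^n$ is $B'$-measurable, or $\infty$ if there is no such $n$. The cocycle $\va$ is arbitrary.

\begin{Th}\label{general}
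Let $R$ be any ergodic automorphism, and let $B$ be an ergodic extension of $C$. Then $B^\sharp\in\cm(\{R\}^\perp)$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm(i)] $T\in\cm(\{R\}^\perp)$.
\item[\rm(ii)] $B\in\cm_C(\{R^\va\}^\perp)$.
\item[\rm(iii)] If $B'\in\{R^\va\}^\perp$ and $K=B\vee B'$ is an ergodic joining over $C$, then no relative eigenfunction of $K$ over $B'$ has the same order as an element of $e(R)\setminus\{1\}$.
\end{itemize}
\end{Th}

\begin{proof}
Assume (i)--(iii), and take $A=W\vee B^\sharp$ as in the second half of the proof of Theorem~\ref{main}. That proof gives $W\perp R$, and shows that $W^\flat$ and $A^\flat=W^\flat\vee B$ lie in $\{R^\va\}^\perp$. By Proposition~\ref{key}, we only have to exclude an eigenfunction $h$ of $A$, $|h|=1$, with eigenvalue $t\in e(R)\setminus\{1\}$.

Suppose that $h$ exists. Since $\wt A=\wt W\vee A^\flat$, there is $v\in L^\infty(A^\flat)$ with $\E(hv\,|\,\wt W)\neq0$. This is an eigenfunction of $W_\va$ with eigenvalue $t$. By Lemma~\ref{eig}(a) there is such an eigenfunction $a$ with $|a|=1$. Then $f=h\ov a$ is $A^\flat$-measurable. The function $(f\circ\tau_g)\ov f=a\cdot(\ov a\circ\tau_g)$ is $\Z$-invariant and $\wt W$-measurable, so $f$ is a relative eigenfunction over $W^\flat$. Moreover, $f^j$ is $W^\flat$-measurable exactly when $h^j$ is $W$-measurable. As $e(W)\cap e(R)=\{1\}$, this happens exactly when $t^j=1$. So $f$ and $t$ have the same order, contrary to (iii).

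Conversely, let $B^\sharp\in\cm(\{R\}^\perp)$. The first half of the proof of Theorem~\ref{main} did not use weak mixing. It gives (i) and (ii), and shows that $B'^\sharp\perp R$ and $K^\sharp\perp R$ for $B'$ and $K$ as in (iii). Suppose that a relative eigenfunction $f$ of $K$ over $B'$ has the same order as some $t\in e(R)\setminus\{1\}$.

View $f$ as a $\Z$-invariant function on $K^\sharp\times G$. By Fubini's theorem, $f(\cdot,g)\ov{f(\cdot,g_0)}$ is $B'^\sharp$-measurable for a.e.\ pair $(g,g_0)$. For a suitable $g_0$ we therefore have $f=f_0a$, where $f_0=f(\cdot,g_0)$ and $a$ is a function of modulus one on $B'^\sharp\times G$. The invariance of $f$ shows that $f_0$ is a relative eigenfunction of $K^\sharp$ over $B'^\sharp$. Its order is that of $f$, since a $\Z$-invariant function is $B'$-measurable exactly when it is measurable on $B'^\sharp\times G$.

Let $L\subset\T$ be the closed group generated by $t$, with coordinate $u$ and the rotation by $t$. It is a factor of $R$, so $J=K^\sharp\times L$ is ergodic. Let $W$ be the factor of $J$ generated by $B'^\sharp$ and $f_0u$. Then $L^2(W)$ is the orthogonal sum of the modules
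\[
(f_0u)^jL^2(B'^\sharp)\subset u^jL^2(K^\sharp),
\]
one for each character $u^j$ of $L$. Expand an eigenfunction of $J$ with eigenvalue in $e(R)$ in these characters. Its non-zero coefficients are eigenfunctions of $K^\sharp$ with eigenvalues in $e(R)$, hence constants, and so it is a multiple of some $u^j$. If $u^j$ is $W$-measurable, then $f_0^j$ is $B'^\sharp$-measurable, so $t^j=1$. Thus $e(W)\cap e(R)=\{1\}$, and Lemma~\ref{furst} gives $W\perp R$. But $B^\sharp\vee W=J$ is an ergodic joining having the non-trivial factor $L$ in common with $R$. This contradicts $B^\sharp\in\cm(\{R\}^\perp)$.
\end{proof}

For example, let $G=\T$ act on itself by rotations and let $\va$ be ergodic. Then $e(\tf)$ is countable. However, (iii) fails, already with $B'$ a point, whenever $R$ has an eigenvalue of infinite order.

\end{document}
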